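\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{intuition}{Intuition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\title{The sharp form of multiplicity one for analytic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two Euler products with functional equations of degree at most $d$, satisfying a partial Ramanujan bound, are equal if
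$\sum_{p\le X}|a_p-b_p|^2=o(X^{1/d}\log X)$.
The exponent $1/d$ is optimal for every integer $d\ge5$, even among tempered $L$-functions with the same functional equation. If $\zeta(s)$ has no zeros in a half-plane $\sigma>\Theta$ with $\Theta<1-2/d$, then $o$ cannot be replaced by $O$.
\end{abstract}

\maketitle

\section{Introduction}

An $L$-function in the analytic sense is a Dirichlet series with an Euler product, a meromorphic continuation and a functional equation. Nothing is assumed about where it comes from. Farmer, Pitale, Ryan and Schmidt \cite{FPRS} proved that two such functions $L_1(s)=\sum a_nn^{-s}$ and $L_2(s)=\sum b_nn^{-s}$, satisfying the Ramanujan bound, coincide if
\begin{equation}\label{eq:old}
\liminf_{\sigma\to1^+}\,(\sigma-1)\sum_p\frac{p\,|a_p-b_p|^2\log p}{p^\sigma}<\infty ,
\end{equation}
that is, if $a_p-b_p\ll p^{-1/2}$ on average.

In this paper we ask how far \eqref{eq:old} can be relaxed. The answer depends on the degree. In its simplest form it reads:

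\begin{theorem}\label{thm:intro1}
Let $d\ge2$, and let $L_1$, $L_2$ be analytic $L$-functions of degree at most $d$ which satisfy the Ramanujan bound. If
\[
\sum_{p\le X}|a_p-b_p|^2=o(X^{1/d}\log X),
\]
for instance if $a_p-b_p=o(p^{-\frac12+\frac1{2d}}\log p)$, then $L_1=L_2$.
\end{theorem}

The hypotheses are spelled out in Section~\ref{sec:background}. The full statements, Theorems~\ref{thm:main} and~\ref{thm:general}, need only a partial Ramanujan bound, and they contain all three cases of the main theorem of \cite{FPRS}. Our second result shows that the bound is sharp.

\begin{theorem}\label{thm:intro2}
Let $d\ge5$ be an integer. Theorem~\ref{thm:intro1} becomes false if $1/d$ is replaced by any larger exponent. If $\zeta(s)\ne0$ for $\sigma>\Theta$, where $\Theta<1-2/d$, then it also becomes false if $o$ is replaced by $O$.
\end{theorem}

The first assertion uses only classical results. The hypothesis of the second holds for $d\ge17$ by the recent preprint \cite{OAI}, whose main theorem gives $\Theta=\frac78$. It holds for all $d\ge5$ by the Riemann hypothesis, a proof of which has been announced \cite{Al}. We keep the hypothesis explicit, so no proof below depends on those two works. We do not prove sharpness for $d\le4$; for $d=3,4$ see Remark~\ref{rem:34}.

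As an application, in Section~\ref{sec:app} we give an isogeny criterion for Jacobians in which the point counts of the two curves may differ by a power of $p$.

\subsection{Axioms and automorphy}
For cuspidal automorphic $L$-functions, Rankin--Selberg theory gives much stronger results; see \cite[\S3]{FPRS}. Theorem~\ref{thm:intro2} shows that this gap cannot be closed. Its examples satisfy all five axioms of \cite{FPRS,FPRS2}. They are not automorphic, since they satisfy the Ramanujan bound while $\sum|a_p|^2/p$ converges.

\subsection{Relation to earlier work}
In the Selberg class, Murty and Murty \cite{MM} assumed that $a_p=b_p$ and $a_{p^2}=b_{p^2}$ for almost all $p$. Kaczorowski and Perelli \cite{KP} required only that $a_{p^2}-b_{p^2}$ be bounded on average. Soundararajan \cite{So} weakened that condition and allowed $O(X^{1/2-\delta})$ exceptional primes up to $X$, and M.~Farmer \cite{MF} weakened it further. In all of these papers, and in \cite{FPRS}, the hypotheses force $L_1$ and $L_2$ to have the same nontrivial zeros off the critical line. Ours give no such information at the outset, and our proof does not locate any zeros. Like \cite{So}, it uses mean values of Dirichlet polynomials at a large height.

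For a single $L$-function, the exponent $\frac1{2d}$ already appears in the lower bound $\frac12+\frac1{2d}$ for the abscissa of absolute convergence \cite{KP2,Ra}. That result does not apply to $L_1/L_2$, which may have infinitely many poles.

Our examples have the shape of an approximate functional equation, like Gonek's model of $\zeta(s)$ \cite{Go}. Steering an Euler product by means of primes in short intervals is familiar from work on Helson zeta functions \cite{Se,BR}, where there is no functional equation. The principle that sufficiently dense sets carry many summation formulas appears in \cite{KNS}.

\subsection*{Notation}
We write $s=\sigma+it$ and $f^*(s)=\overline{f(1-\bar s)}$, and we put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. The letter $C$ denotes a positive constant which may change from line to line.

\section{Multiplicity one in degree $d$}

\subsection{Background}\label{sec:background}
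We call $L(s)=\sum a_nn^{-s}$ \term{admissible}, with exponent $\theta\in[0,\frac12)$, if:
\begin{enumerate}
\item the product of $L(s)$ and some nonzero polynomial is entire of finite order;
\item a function $\Lambda(s)=Q^s\prod_j\Gamma(\lambda_js+\mu_j)L(s)$, with finitely many factors, $Q,\lambda_j>0$ and $\mu_j\in\C$, satisfies $\Lambda=\varepsilon\Lambda^*$ with $|\varepsilon|=1$;
\item $L(s)=\prod_pF_p(p^{-s})^{-1}$, where the polynomials $F_p(x)=\prod_j(1-\alpha_{j,p}x)$ have bounded degree and $|\alpha_{j,p}|\le p^\theta$.
\end{enumerate}
The \term{degree} is $d_L=2\sum\lambda_j$. Axioms 1--3 of \cite{FPRS}, together with a partial Ramanujan bound, imply these conditions.

Write the functional equation as $L=\Delta L^*$. Then $|\Delta(\frac12+it)|=1$. By Stirling's formula, for bounded $\sigma$ and large positive $t$,
\begin{equation}\label{eq:stirling}
|\Delta(s)|\asymp t^{d_L(\frac12-\sigma)},\qquad
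\frac{\Delta'}{\Delta}(s)=-d_L\log t+\kappa_L+O(1/t),
\end{equation}
with $\kappa_L$ real. By the Phragm\'en--Lindel\"of principle, $L(s)\ll t^C$ for $\sigma\ge0$ and large $t$.

Our examples will lie in a much smaller class. We call $L$ \term{strict}, of degree $d$ and conductor $N$, if:
\begin{enumerate}
\item $L$ is entire of order $1$, and $\Lambda(s)=N^{s/2}\Gamma_\R(s)^dL(s)$ is entire, bounded in vertical strips, and equal to $\Lambda^*(s)$;
\item $F_p=1$ for $p\mid N$, while for $p\nmid N$ the polynomial $F_p$ has leading term $(-1)^dx^d$ and all its roots on the unit circle.
\end{enumerate}
A strict $L$-function satisfies all five axioms of \cite{FPRS}, with principal central character.

\subsection{Intuition}
Two principles guide the proofs.

\begin{intuition}
At height $T$, an $L$-function of degree $d$ sees only its first $T^d$ coefficients.
\end{intuition}
So we expect $L_1\approx e^GL_2$ at that height, where $G$ is the series for $\log(L_1/L_2)$ cut off near $X=T^d$. The primes contribute a bounded amount to the mean square of $G$ as long as $\sum_{p\le X}|a_p-b_p|^2\ll T\log X$. The two functional equations then force $\Im G$ to follow the argument of a quotient of $\Gamma$-factors, which it oscillates too much to do.

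\begin{intuition}
In degree $d>2$ the primes outnumber the constraints.
\end{intuition}
The functional equation imposes about $X^{2/d}$ conditions on the coefficients near $X$, and an Euler product has about $X/\log X$ free parameters there. Section~\ref{sec:examples} turns this count into a construction.

\subsection{The main theorems}

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $L_1$, $L_2$ be admissible, of degree at most $d$, with $\theta<\frac1{2d}$. Let $\mathcal E$ be a set of primes such that $\sum_{p\in\mathcal E}|a_p-b_p|p^{-\frac12+\epsilon}<\infty$ for some $\epsilon>0$. If
\begin{equation}\label{eq:hyp}
\sum_{p\le X,\ p\notin\mathcal E}|a_p-b_p|^2=o(X^{1/d}\log X),
\end{equation}
then $L_1=L_2$.
\end{theorem}

Any $\theta<\frac12$ can be allowed if we also compare coefficients at prime powers. Put
\[
e_k=k-1+\min(1,k/d),\qquad
\theta_k=\frac{e_k-1}{2k}=\frac12-\frac1k+\frac1{2\max(k,d)} .
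\]
The numbers $\theta_k$ increase to $\frac12$, and $\theta_2=\frac1{2d}$.

\begin{theorem}\label{thm:general}
Let $d\ge2$ and let $M$ be a positive integer. Let $L_1$, $L_2$ be admissible, of degree at most $d$, with $\theta<\theta_{M+1}$. If for some $\epsilon>0$
\[
\sum_{p\le X}|a_{p^k}-b_{p^k}|^2\ll X^{e_k-\epsilon}\qquad(1\le k\le M),
\]
then $L_1=L_2$.
\end{theorem}

The three cases of the main theorem of \cite{FPRS} follow from $M=1,2,3$. Indeed $\theta_3>\frac16$ and $\theta_4>\frac14$, and the hypotheses there bound the $k$th sum by $X^{k-1+o(1)}$.

The following theorem implies Theorem~\ref{thm:intro2}. It is proved in Section~\ref{sec:examples}.

\begin{theorem}\label{thm:sharp}
Let $d\ge5$ be an integer.
\begin{enumerate}
\item For every $\epsilon>0$ there are uncountably many strict $L$-functions of degree $d$, all with the same conductor, such that $\sum_{p\le X}|a_p|^2\ll X^{1/d+\epsilon}$.
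\item If $\zeta(s)\ne0$ for $\sigma>\Theta$, where $\Theta<1-2/d$, then the same holds with the bound $\sum_{p\le X}|a_p|^2\ll X^{1/d}\log X$.
\end{enumerate}
\end{theorem}

\subsection{Lemmas}

\subsubsection{Mean values}

\begin{lemma}\label{lem:mv}
Let $\mathcal I$ be an interval of length $T\ge1$. For a finite complex measure $\mu$ on $\R$, and for finite sums,
\begin{align}
\int_{\mathcal I}\Bigl|\int e^{-itu}d\mu(u)\Bigr|^2dt&\ll T^2\int|\mu|\bigl([u,u+1/T]\bigr)^2du,\label{eq:gal}\\
\int_{\mathcal I}\Bigl|\sum_nx_nn^{-it}\Bigr|^2dt&\ll\sum_n(T+n)|x_n|^2,\label{eq:mv1}\\
\int_{\mathcal I}\Bigl|\sum_px_pp^{-it}\Bigr|^2dt&\ll\sum_p\Bigl(T+\frac p{\log(2+p/T)}\Bigr)|x_p|^2.\label{eq:mv2}
\end{align}
\end{lemma}

\begin{proof}
These are standard. The first is Gallagher's lemma \cite{Ga}. The others follow from it by Cauchy's inequality, using the Brun--Titchmarsh inequality for \eqref{eq:mv2}.
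\end{proof}

Fix a smooth $W\ge0$, supported in $[1,2]$ and of integral $1$, and write
\[
\av{u}_\sigma=\frac1T\int u(\sigma+it)W(t/T)\,dt .
\]
We use the following form of Littlewood's lemma.

\begin{lemma}\label{lem:convex}
Fix $\sigma_1<\sigma_2<\sigma_3$. Let $u$ be continuous and subharmonic on $\sigma\ge\sigma_1$, $T\le t\le2T$, with $|u|\ll\sqrt T$. Then, as $T\to\infty$,
\[
\av u_{\sigma_2}\le\frac{\sigma_3-\sigma_2}{\sigma_3-\sigma_1}\av u_{\sigma_1}+\frac{\sigma_2-\sigma_1}{\sigma_3-\sigma_1}\av u_{\sigma_3}+o(1)
\qquad\text{and}\qquad
\av u_{\sigma_2}\le\av u_{\sigma_1}+o(1).
\]
\end{lemma}

\begin{proof}
In the sense of distributions,
$\frac{d^2}{d\sigma^2}\av u_\sigma\ge-T^{-3}\int uW''(t/T)\,dt\ge-CT^{-3/2}$.
So the first inequality holds, for any $\sigma_3>\sigma_2$, with error $O(T^{-3/2}(\sigma_3-\sigma_2))$. For the second, take $\sigma_3=T$.
\end{proof}

\subsubsection{Truncations of the logarithm}
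Until the end of Section~2, let $L_1\ne L_2$ be admissible, of degrees $d_1,d_2\le d$, with $L_j=\Delta_jL_j^*$. Write
\begin{equation}\label{eq:log}
\log\frac{L_1(s)}{L_2(s)}=\sum_{n\ge2}\frac{c(n)}{n^s}.
\end{equation}
Then $c$ is supported on prime powers, $c(n)\ll n^\theta$, and $c(p)=a_p-b_p$. Fix $n_0$ with $c(n_0)\ne0$.

Given $0<\eta\le\frac14$ and $B\ge1$, a \term{truncation at height $T$} is a sum $G(s)$ of finitely many terms of \eqref{eq:log}, including the term $n=n_0$, such that
\begin{equation}\label{eq:trunc}
\int_{\mathcal I}|G(\sigma+it)|^2dt\le BT
\end{equation}
for all $\sigma\ge\frac12-2\eta$ and all intervals $\mathcal I$ of length $T$. In the next two results the implied constants depend only on $L_1$, $L_2$, $d$, $\eta$ and $B$.

\begin{lemma}\label{lem:f}
Let $G$ be a truncation at a large height $T$, and put
\[
f=1-\frac{\Delta_1}{\Delta_2}e^{G^*-G},\qquad
\Omega(t)=\min\Bigl(\log\frac4{|f(\frac12+it)|},\ \log T\Bigr).
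\]
Then $\int_T^{2T}\Omega(t)\,dt\ll T$.
\end{lemma}

\begin{proof}
For an integer $k$, let $m_k$ be the maximum of $|G|$ on $|\sigma-\frac12|\le\eta$, $|t-k|\le1$. Put $M_k^2=4+\sum_{j\in\mathbb Z}m_{k+j}^2/(1+j^2)$. By \eqref{eq:trunc} and the subharmonicity of $|G|^2$, we have $\sum_{T-1\le k\le2T}M_k^2\ll T$. It is therefore enough to prove, for these $k$, that
\begin{equation}\label{eq:local}
\int_k^{k+1}\Omega(t)\,dt\ll M^2,\qquad M=M_k .
\end{equation}
We may assume $M^2<\log T$. On $|\sigma-\frac12|\le\eta$ we have $G\ll M(1+|t-k|)$. By Cauchy's estimate the same bound holds for $G'$ and $G''$ on the critical line. On that line $f=1-e^{i\psi(t)}$ with $\psi$ real, and \eqref{eq:stirling} gives
\[
\psi'(t)=(d_2-d_1)\log t+g(t)+O(1/t),\qquad g(t)=\kappa_{L_1}-\kappa_{L_2}-2\Re G'(\tfrac12+it).
\]
If $d_1\ne d_2$, then $|\psi'|\asymp\log T$ on $[k,k+1]$. Taking $\psi$ as the variable of integration shows that the integral in \eqref{eq:local} is $O(1)$.

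Suppose $d_1=d_2$. We first find a point near $k$ at which $f$ is not very small. The Gaussian $\varphi(t)=(b\sqrt\pi)^{-1}e^{-t^2/b^2}$ has Fourier transform $e^{-b^2y^2/4}$. Integrating term by term and using $c(n)\ll n^{1/2}$, we get
\[
\int_\R g(t)n_0^{it}\varphi(t-k)\,dt\longrightarrow\frac{c(n_0)\log n_0}{\sqrt{n_0}}\qquad(b\to\infty),
\]
uniformly in $G$ and $k$. Fix $b$ and $c_0>0$ so that this integral always has modulus at least $3c_0$. The range $|t-k|>\ell$ contributes $O(Me^{-\ell^2/(2b^2)})$, which is at most $c_0$ if $\ell=C\sqrt{\log M}$ with $C$ large. Hence $|g(t_1)|\ge2c_0$ for some $t_1$ with $|t_1-k|\le\ell$. Since $g'\ll M\ell$ near $t_1$, we have $|\psi'|\ge c_0$ on an interval of length $\gg1/(M\ell)$ about $t_1$. So there is $t_2$ with
\[
|t_2-k|\le\ell+1,\qquad |f(\tfrac12+it_2)|\gg1/(M\ell).
\]

We now carry this information to $[k,k+1]$. On the rectangle $|\sigma-\frac12|\le\eta$, $|t-k|\le\ell+3$ we have $\Delta_1/\Delta_2\ll1$. So $U=CM\ell-\log|f|$ is nonnegative there for a suitable $C$, and $U(\frac12+it_2)\ll M\ell$. If the disc $|s-s_0|\le\eta$ lies in the rectangle, then
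\begin{equation}\label{eq:harnack}
\int_{-\eta/2}^{\eta/2}U(s_0+iy)\,dy\ll U(s_0).
\end{equation}
Indeed, by the Poisson--Jensen formula $U$ is the sum of a nonnegative harmonic function and of Green's functions of the disc. Harnack's inequality handles the harmonic part, and also the Green's functions with pole outside $|s-s_0|\le\frac34\eta$. Each of the others has integral $O(1)$ and is at least $\log\frac43$ at $s_0$.

By \eqref{eq:harnack} we can move up or down the critical line by a step of length between $\eta/4$ and $\eta/2$ while multiplying $U$ by at most a constant. After $O(\ell)$ steps the segments in \eqref{eq:harnack} cover $k\le t\le k+1$. Thus $\int_k^{k+1}U(\frac12+it)\,dt\ll e^{O(\ell)}M\ell\ll M^2$, which gives \eqref{eq:local}.
\end{proof}

The next proposition is the main step. The polynomial $R$ is needed only to reach the endpoint in \eqref{eq:hyp}.

\begin{proposition}\label{prop:key}
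There is $K\ge1$ with the following property. If $T$ is large and $X=KT^d$, then there is no pair consisting of a truncation $G$ at height $T$ and a polynomial $R(s)=\sum_{n\le2X}r_nn^{-s}$, with $\sum|r_n|n^{-2}\le B$, such that
\begin{enumerate}
\item the Dirichlet series $D=L_1-e^GL_2-R$ has no terms with $n\le X$;
\item $\int_T^{2T}|R(\sigma+it)|\,dt\le TK^{-\eta}X^{\frac12-\sigma}$ for $\sigma=\frac12$ and $\sigma=\frac12-\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose such a pair exists, with $T\ge K$ large. We show that $K\ll1$. For $K^{-\eta}\le\xi\le1$ consider
\[
v_\xi=\log\max(\xi,|L_1|,|L_2|),\qquad w_\xi=\log\max\bigl(\xi,|D(s)X^{s-\frac12}|\bigr).
\]
These are continuous and subharmonic on $\sigma\ge\frac12-\eta$, $T\le t\le2T$. There $v_\xi\ll\log T$, $R\ll X^2$ and, by \eqref{eq:trunc}, $G\ll\sqrt T$. For $\sigma\ge2$ condition i) gives $D\ll X^{2-\sigma}$. Hence $w_\xi\ll\sqrt T$, and Lemma~\ref{lem:convex} applies to both functions.

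At $s=\frac12-\eta+it$ the functional equations give $|L_j(s)|\ll(X/K)^\eta|L_j(\frac12+\eta+it)|$. Therefore
\[
e^{w_\xi(s)}\ll\xi\,e^{v_1(\frac12+\eta+it)}e^{|G(s)|}\bigl(1+K^\eta X^{-\eta}|R(s)|\bigr).
\]
Take logarithms and average. By Lemma~\ref{lem:convex}, \eqref{eq:trunc} and ii),
\begin{equation}\label{eq:w}
\av{w_\xi}_{\frac12}\le\av{w_\xi}_{\frac12-\eta}+O(1)\le\log\xi+\av{v_1}_{\frac12+\eta}+O(1).
\end{equation}

Next put $D_0=L_1-e^GL_2$. With $f$ as in Lemma~\ref{lem:f}, the functional equations give
\[
\Delta_1D_0^*-D_0=f\,e^GL_2 .
\]
On the critical line it follows that $|e^GL_2|\le2|D_0|/|f|$. Since $|f|\le2$ there, also $|L_1|\le4|D_0|/|f|$. Moreover $|D_0|\le e^{w_\xi}(1+K^\eta|R|)$. Thus
\[
v_\xi-w_\xi\le|G|+K^\eta|R|+\log(4/|f|)\qquad(\sigma=\tfrac12).
\]
As $v_\xi-w_\xi\le C\log T$ in any case, the last term may be replaced by $C\Omega$. Lemma~\ref{lem:f} and \eqref{eq:w} now give
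\begin{equation}\label{eq:v}
\av{v_\xi}_{\frac12}\le\log\xi+\av{v_1}_{\frac12+\eta}+O(1).
\end{equation}

We use \eqref{eq:v} twice. First let $\xi=1$. Since $v_1$ is bounded on $\sigma=2$, convexity gives
$\av{v_1}_{\frac12+\eta}\le(1-\frac23\eta)\av{v_1}_{\frac12}+O(1)$.
Together with \eqref{eq:v}, this shows that $\av{v_1}_{\frac12+\eta}\ll1$. Now let $\xi=K^{-\eta}$. Since $|L_1(2+it)|\gg1$,
\[
-C\le\av{v_\xi}_2\le\av{v_\xi}_{\frac12}+O(1)\le-\eta\log K+O(1).
\]
Hence $K\ll1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:pfgeneral}
Suppose $L_1\ne L_2$. For every $k\ge1$ there is $\epsilon_k>0$ such that
\begin{equation}\label{eq:ck}
\sum_{p\le y}|c(p^k)|^2\ll_ky^{e_k-\epsilon_k}.
\end{equation}
For $k>M$ this follows from $c(p^k)\ll p^{k\theta}$ and $\theta<\theta_k$. For $k\le M$, note that the coefficient of $p^{-ks}$ in $\log L_1$ is a polynomial in $a_p,\dots,a_{p^k}$, homogeneous of weight $k$ when $a_{p^j}$ has weight $j$. Hence
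\[
c(p^k)\ll_k\sum_{j\le k}p^{(k-j)\theta}|a_{p^j}-b_{p^j}|,
\]
and \eqref{eq:ck} follows because $e_j+2(k-j)\theta\le e_k$.

Let $X=KT^d$ with $K$ fixed and $T\to\infty$, and put $G_k(s)=\sum_{p^k\le X}c(p^k)p^{-ks}$. Let $\sigma\ge\frac12-2\eta$, where $4\eta\le\frac12-\theta$. The terms with $k>4/(\frac12-\theta)$ have total size $O(1)$. For each of the finitely many other $k$, if $\eta$ is small enough, \eqref{eq:mv1} and \eqref{eq:ck} give
\[
\int_{\mathcal I}|G_k(\sigma+it)|^2dt\ll\sum_{p\le X^{1/k}}(T+p)\frac{|c(p^k)|^2}{p^{k-4k\eta}}\ll T+o(X^{1/d}).
\]
Here we used $e_k\le k$ for the first term and $e_k\le k-1+k/d$ for the second.

Since $o(X^{1/d})=o(T)$, the sum $G=\sum_kG_k$ is a truncation at height $T$ for all large $T$, with $\eta$ and $B$ independent of $K$. Also $L_1-e^GL_2$ has no terms with $n\le X$. This contradicts Proposition~\ref{prop:key} with $R=0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
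Suppose $L_1\ne L_2$, and again let $X=KT^d$ with $K$ fixed and $T\to\infty$. The primes close to $X$ would now spoil \eqref{eq:trunc} to the left of the critical line, so we move them into $R$. Put $Y=X^{1-1/(4d)}$ and
\[
h(s)=\sum_{\substack{Y<p\le X\\p\notin\mathcal E}}\frac{c(p)}{p^s},\qquad
G(s)=\sum_{n\le X}\frac{c(n)}{n^s}-h(s),\qquad
A(s)=\sum_{m\le X/Y}\frac{a_m}{m^s}.
\]

We check \eqref{eq:trunc} for small $\eta$. The terms $p^k$ with $k\ge2$ are covered by Section~\ref{sec:pfgeneral}, because $\theta<\theta_2$. The primes in $\mathcal E$ contribute $O(1)$ to $G$. By \eqref{eq:mv1} and \eqref{eq:hyp}, the other primes contribute $\ll T+Y^{1/d+4\eta}\log Y=T+o(T)$ to the integral. So $G$ is a truncation, with $\eta$ and $B$ independent of $K$.

Modulo terms with $n>X$ we have $e^GL_2\equiv e^{-h}L_1\equiv L_1-hA$, because $Y^2>X$. Fix a smooth $V:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Let $R$ be obtained from $hA$ by multiplying its $n$th coefficient by $V(n/X)$. Then $\sum|r_n|n^{-2}\ll1$, and condition i) of Proposition~\ref{prop:key} holds.

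To verify ii), fix $\beta$ with $\theta<\beta<\frac1{2d}$. For $\sigma\le\frac12$, Mellin inversion gives
\begin{equation}\label{eq:R}
R(s)=\frac1{2\pi i}\int_{\Re(s+w)=\frac12+\beta}h(s+w)A(s+w)X^w\widetilde V(w)\,dw,
\end{equation}
where the Mellin transform $\widetilde V$ is integrable on the line. Since $X/Y\le T$ and $a_m\ll m^{\theta+o(1)}$, \eqref{eq:mv1} gives $\int_{\mathcal I}|A(\frac12+\beta+it)|^2dt\ll T$ on every interval of length $T$. Since $Y/T\ge X^{3/8}$, it follows from \eqref{eq:mv2}, \eqref{eq:hyp} and partial summation that
\[
\int_{\mathcal I}|h(\tfrac12+\beta+it)|^2dt\ll\frac1{\log X}\sum_{p\le X,\ p\notin\mathcal E}\frac{|c(p)|^2}{p^{2\beta}}=o(TX^{-2\beta}).
\]
Cauchy's inequality in \eqref{eq:R} now gives $\int_T^{2T}|R(\sigma+it)|\,dt=o(TX^{\frac12-\sigma})$ for $\sigma=\frac12$ and $\sigma=\frac12-\eta$. So ii) holds for large $T$, which contradicts Proposition~\ref{prop:key}. \qed

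\begin{remark}
The polynomial form of the Euler product was used only to bound $a_m$ and $c(p^k)$. In the Selberg class one has $a_m\ll m^{\epsilon}$, $c(p^k)\ll_{k,\epsilon}p^\epsilon$, and $c(n)\ll n^\vartheta$ for some $\vartheta<\frac12$. These bounds suffice, so Theorem~\ref{thm:main} holds in that class too, with no condition on prime squares.
\end{remark}

\section{$L$-functions without an arithmetic source}\label{sec:examples}

In this section $d\ge3$ is an integer, and we use the variable $z=s-\frac12$. Thus $t=\Im z$ and $f^*(z)=\overline{f(-\bar z)}$. We seek solutions of $L=\Delta L^*$, where
\[
\Delta(z)=N^{-z}\frac{\Gamma_\R(\frac12-z)^d}{\Gamma_\R(\frac12+z)^d},\qquad
L(z)=\prod_{p\nmid N}F(a_p;p^{-\frac12-z})^{-1},
\]
and
\begin{equation}\label{eq:F}
F(a;x)=1-ax+(-1)^dx^{d-1}(x-\bar a).
\end{equation}
If $|a|<1$, then at each root of $F(a;x)$ the Blaschke product $x^{d-1}(x-\bar a)/(1-ax)$ has modulus $1$. So all the roots lie on the unit circle.

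\begin{lemma}\label{lem:glue}
Let $0<\alpha<\frac12$, and suppose the Dirichlet series $L$ converges absolutely for $\Re z\ge\alpha$. Let $E$ be continuous and of polynomial growth on $|\Re z|\le\alpha$, and holomorphic inside. If $L=E+\Delta E^*$ on $\Re z=\alpha$, then $L$ satisfies condition i) in the definition of a strict $L$-function.
\end{lemma}

\begin{proof}
The function $\Delta$ is holomorphic for $\Re z<\frac12$, and $\Delta\Delta^*=1$. Define $L$ to be $E+\Delta E^*$ on the strip and $\Delta L^*$ on $\Re z\le-\alpha$. The definitions agree on both boundary lines. By Morera's theorem $L$ is entire, and $L=\Delta L^*$ everywhere. So $\Lambda=\Lambda^*$ is entire. By Stirling's formula $\Lambda$ is bounded in vertical strips and $L$ has order at most $1$. The trivial zeros show that the order is exactly $1$.
\end{proof}

\subsection{A construction from primes in short intervals}

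\begin{proposition}\label{prop:short}
Let $2/d<\kappa<1$, and suppose that $\pi(x+y)-\pi(x)\sim y/\log x$ whenever $y\asymp x^{1-\kappa}$. Let $\frac1{2d}<\alpha<\frac12$, and let $F(a;x)$ be either \eqref{eq:F} or $1-ax$. Then for some $N$ there are uncountably many sequences $(a_p)_{p\nmid N}$ with
\[
\sum_p|a_p|^2p^{-2\alpha}<\infty,\qquad|a_p|<p^{\alpha+(\kappa-1)/2},
\]
for which $L$ satisfies the conclusion of Lemma~\ref{lem:glue}.
\end{proposition}

Huxley \cite{Hu} proved the hypothesis on primes for every $\kappa<\frac5{12}$. For $d\ge5$ we may therefore take $2/d<\kappa<\frac5{12}$ and $\alpha$ close to $\frac1{2d}$. Then $|a_p|<1$, and Theorem~\ref{thm:sharp} i) follows.

\begin{proof}
We choose a small $\rho>0$, then a large $P$, then a large $N$. Implied constants are independent of all three unless indicated.

Partition $\R$ into intervals $I=[u_I,u_I+|I|)$, with $0$ as an endpoint and $|I|=\min(1,e^{-\kappa u_I})$. Put $x_I=e^{u_I}$, and write $n\in I$ to mean $\log n\in I$. Let $\mathcal M$ be the Banach space of locally finite complex measures with finite norm
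\[
\|\mu\|^2=\sum_I\frac{|\mu|(I)^2}{|I|}\,x_I^{-2\alpha}(1+|u_I|)^2 .
\]
By Cauchy's inequality, $\int e^{-\alpha u}d|\mu|\ll\|\mu\|$. So $\hat\mu(z)=\int e^{-zu}d\mu(u)$ converges absolutely on $\Re z=\alpha$. Conversely, suppose $\Phi$ and $\Phi'$ are square integrable on that line. By Plancherel's theorem and Cauchy's inequality,
\begin{equation}\label{eq:planch}
\Phi=\hat\mu\ \text{ for a unique }\mu\in\mathcal M,\qquad\|\mu\|\ll\|\Phi\|_2+\|\Phi'\|_2 .
\end{equation}
We identify a Dirichlet series $\sum b_nn^{-\frac12-z}$ with the measure $\sum b_nn^{-\frac12}\delta_{\log n}$.

Take $P$ to be one of the $x_I$, let $q$ be the largest prime below $P$, and let $N$ be a power of the product of the primes below $q$. Since $d\alpha>\frac12$ and $d\kappa>2$, we can fix $\lambda$, $\epsilon>0$ and an integer $J$ with
\begin{equation}\label{eq:params}
\tfrac12<\lambda<d\alpha,\qquad\lambda\kappa(1-\epsilon)>2\alpha,\qquad J\kappa\epsilon\ge2 .
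\end{equation}

\emph{Step 1: moving a measure onto the primes.}
For $x_I\ge P$ let $\pi_I$ be the number of primes in $I$, and put $y_p=(\log p-u_I)/|I|$. By hypothesis $\pi_I\sim x_I|I|/u_I$, and the $y_p$ become equidistributed in $[0,1]$. So the matrix $(\pi_I^{-1}\sum_{p\in I}y_p^{i+j})_{0\le i,j<J}$ tends to the Hilbert matrix, which is invertible. Given $\mu\in\mathcal M$, there are therefore unique polynomials $f_I$ of degree less than $J$ such that
\[
\Pi\mu=\sum_{x_I\ge P}\frac1{\pi_I}\sum_{p\in I}f_I(y_p)\,\delta_{\log p}
\]
has the same moments of order less than $J$ as $\mu$ on each such $I$. Moreover $f_I\ll|\mu|(I)$ on $[0,1]$. The Dirichlet coefficients $a_p=\sqrt p\,f_I(y_p)/\pi_I$ of $\Pi\mu$ are linear in $\mu$ and satisfy
\begin{equation}\label{eq:ap}
\sum_{p\ge P}|a_p|^2p^{-2\alpha}\log p\ll\|\mu\|^2,\qquad a_p\ll\|\mu\|\,p^{\alpha+(\kappa-1)/2}.
\end{equation}

\emph{Step 2: reflecting the error.}
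Let $\nu=\Pi\mu-\mu$. We claim that $\hat\nu$ extends to $|\Re z|\le\alpha$ with the properties required of $E$ in Lemma~\ref{lem:glue}, and that $\Delta\hat\nu^*$ is the transform of a measure of norm $O_P(N^{-\alpha}\log N\,\|\mu\|)$. We may assume $\|\mu\|=1$. On $\Re z=\alpha$ we have
\begin{equation}\label{eq:Delta}
|\Delta|+|\Delta'|\ll N^{-\alpha}\log N\,(1+|t|)^{-\lambda}.
\end{equation}
So by \eqref{eq:planch} the norm bound will follow from $\mathcal N(\nu)\ll_P1$, where
\[
\mathcal N(\nu)^2=\int\bigl(|\hat\nu(-\alpha+it)|^2+|\hat\nu'(-\alpha+it)|^2\bigr)(1+|t|)^{-2\lambda}dt .
\]

The transform of the part of $\nu$ on $u<\log P$ converges absolutely on the strip and is bounded there. It and its derivative are $O_P(1)$ on $\Re z=-\alpha$. This part is therefore acceptable.

Split the rest into pieces $\nu_j$, carried by the intervals with $j\le u_I<j+1$, and put $H=e^{\kappa j}$. Then $\sum_I|\nu_j|(I)^2\ll e^{2\alpha j}/H$, and $\nu_j$ has total variation $O(e^{\alpha j})$. Expand $e^{-zu}$ by Taylor's theorem on each $I$. The vanishing moments give
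\[
\hat\nu_j(z)\ll e^j\bigl((1+|z|)/H\bigr)^J\qquad(|\Re z|\le\tfrac12).
\]
Summing over $j$ gives the continuation and the polynomial growth. With Cauchy's estimate, this bound also shows that $|t|\le H^{1-\epsilon}$ contributes $O(e^{-2j})$ to $\mathcal N(\nu_j)^2$. For larger $t$ we apply \eqref{eq:gal} on intervals of length $H$, and get
\[
\int_{-T}^T\bigl(|\hat\nu_j(-\alpha+it)|^2+|\hat\nu_j'(-\alpha+it)|^2\bigr)dt\ll j^2e^{4\alpha j}(1+T/H).
\]
Summing over dyadic $T\ge H^{1-\epsilon}$ yields
$\mathcal N(\nu_j)^2\ll e^{-2j}+j^2e^{4\alpha j}H^{-2\lambda(1-\epsilon)}$.
By \eqref{eq:params} this decays exponentially in $j$, and the claim follows.

\emph{Step 3: the composite terms.}
Put $\ell(n)=\prod_{p^k\|n}\log p^k$. For a sequence $b$ supported on large integers, put $|b|_\ell^2=\sum|b_n|^2n^{-2\alpha}\ell(n)$. We first show that the associated measure has norm $O(|b|_\ell)$. By Cauchy's inequality it is enough to prove that
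\begin{equation}\label{eq:shiu}
\sum_{n\in I}\frac1{\ell(n)}\ll\frac{x_I|I|}{u_I^2}.
\end{equation}
Write $n=q_1\cdots q_r$ with coprime prime powers $q_i$. Since $(\log n)^2\le r\sum(\log q_i)^2$,
\[
\frac{\log n}{\ell(n)}\le r\sum_i\frac{\log q_i}{\log n}\prod_{j\ne i}\frac1{\log q_j}\le f(n),
\]
where $f$ is multiplicative with $f(q_i)=2/\log q_i+2\min(1,\log q_i/u_I)\le5$. Shiu's theorem \cite{Sh} states that, uniformly for nonnegative multiplicative $f$ bounded by $5$ on prime powers,
\[
\sum_{x-y<n\le x}f(n)\ll_\delta\frac y{\log x}\exp\Bigl(\sum_{p\le x}\frac{f(p)}p\Bigr)\qquad(x^\delta<y\le x).
\]
For our $f$ and $x\asymp x_I$ the exponential is bounded. This proves \eqref{eq:shiu}.

Now let $a=(a_p)_{p\ge q}$ satisfy $|a|_\ell\ll\rho$. Let $\gamma(a)$ be the measure formed from the terms of $L$ with $n$ composite. We claim that for two such sequences
\begin{equation}\label{eq:comp}
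\|\gamma(a)\|\ll\rho^2,\qquad\|\gamma(a)-\gamma(\tilde a)\|\ll\rho\,|a-\tilde a|_\ell .
\end{equation}
Take $P$ so large that $q^{-\alpha}\le\rho$ and $\sum_{p\ge q}p^{-2d\alpha}\log p\le\rho^4$. Write $F(a_p;x)^{-1}=1+a_px+r_p(x)$. On $|x|\le2p^{-\alpha}$ both $x$ and $a_px$ are $O(\rho)$, so
\[
r_p(x)\ll\rho|a_p|p^{-\alpha}+p^{-d\alpha},\qquad r_p(x)-\tilde r_p(x)\ll\rho|a_p-\tilde a_p|p^{-\alpha}.
\]
By Cauchy's estimates, the norm $|\cdot|_\ell$ of the coefficients of $r_p$ or $r_p-\tilde r_p$ is at most $O(\sqrt{\log p})$ times the corresponding bound. Summing squares over $p$ gives \eqref{eq:comp} for the proper prime powers.

Let $b$ be the sequence of coefficients of $L$ at all prime powers. We have shown that $|b|_\ell\ll\rho$ and $|b-\tilde b|_\ell\ll|a-\tilde a|_\ell$. The weight $n^{-2\alpha}\ell(n)$ is multiplicative. So the coefficients at integers with exactly $k$ distinct prime factors have norm at most $(C\rho)^k$, and their differences have norm at most $k(C\rho)^{k-1}|b-\tilde b|_\ell$. Summing over $k\ge2$ completes the proof of \eqref{eq:comp}.

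\emph{Step 4: the fixed point.}
Fix any $a_q$ with $|a_q|\le\rho/q$. For $\|\mu\|\le\rho$, define $a_p$ for $p\ge P$ by Step~1, and put
\[
E=1+a_qq^{-\frac12-z}+\hat\nu .
\]
On $\Re z=\alpha$ we then have $L=E+\hat\mu+\widehat{\gamma(a)}$, with absolute convergence. Let $\mathcal T\mu$ be the measure with transform $\Delta E^*-\widehat{\gamma(a)}$. By Step~2, \eqref{eq:ap}, \eqref{eq:Delta} and \eqref{eq:comp},
\begin{align*}
\|\mathcal T\mu\|&\le C\rho^2+O_P(N^{-\alpha}\log N),\\
\|\mathcal T\mu-\mathcal T\tilde\mu\|&\le\bigl(C\rho+O_P(N^{-\alpha}\log N)\bigr)\|\mu-\tilde\mu\| .
\end{align*}
For small $\rho$ and large $N$, the map $\mathcal T$ is a contraction of the ball $\|\mu\|\le\rho$. At its fixed point $L=E+\Delta E^*$, so Lemma~\ref{lem:glue} applies. The bounds on $a_p$ follow from \eqref{eq:ap}, and different values of $a_q$ give different functions.
\end{proof}

\begin{remark}\label{rem:34}
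The hypothesis on primes is conjectured for every $\kappa<1$. Granting this, we may take $F=1-ax$, $\kappa$ close to $2/d$ and $\alpha$ close to $\frac1{2d}$. We obtain admissible functions with $\theta<\frac1{2d}$, so the exponent in Theorem~\ref{thm:main} is then optimal for $d=3$ and $d=4$ as well.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:sharp} ii)}
We now solve for $\log L$ instead of $L$. Necessarily $\Theta\ge\frac12$. Fix
\[
\alpha_0=\frac1{4d},\qquad\frac1d<\alpha_1<\alpha<\alpha_2<\frac{1-\Theta}2\le\frac14,\qquad1<\beta<d\alpha_1 .
\]
The function $Z(w)=\sum_{p\ge5}p^{-1-w}\log p-1/w$ continues holomorphically to $\Re w>\Theta-1$. For some $0<c<1$,
\begin{equation}\label{eq:Z}
Z(w)\ll\log^{1-c}(3+|\Im w|)\qquad(\Re w\ge-2\alpha_2).
\end{equation}
This is Littlewood's argument \cite[\S14.2]{Ti}. The Borel--Carath\'eodory theorem gives $\zeta'/\zeta\ll\log|t|$ in any half-plane $\sigma\ge\Theta+\epsilon$, and interpolation with the line $\sigma=2$ lowers the exponent.

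\emph{Step 1: the construction.}
Let $\mathcal B$ be the Banach space of holomorphic functions on $\alpha_1<\Re z<\alpha_2$ with finite norm $\|\Phi\|=\sup(1+|t|)^\beta|\Phi(z)|$. For $\Phi\in\mathcal B$ put
\[
\phi(x)=\frac1{2\pi i}\int_{(\alpha)}\Phi(w)x^wdw,\qquad a_p=\frac{\phi(p)\log p}{\sqrt p}\quad(p\ge5).
\]
Moving the contour gives $\phi(x)\ll\|\Phi\|\min(x^{\alpha_1},x^{\alpha_2})$. We work in a ball $\|\Phi\|\le\rho$, with $\rho$ so small that $|a_p|\le\frac12$. Fix any $a_3$ with $|a_3|\le\frac12$, and let $N$ be a large power of $2$.

By Mellin inversion $\Phi=\Phi_++\Phi_-$, where $\Phi_+$ and $\Phi_-$ are the integrals of $\phi(x)x^{-z-1}$ over $x>1$ and $0<x<1$. We have $\Phi_+\ll\|\Phi\|$ for $\Re z\ge\alpha$, and $\Phi_-\ll\|\Phi\|$ for $\Re z\le\alpha$. Hence $\Phi_-\ll\|\Phi\|$ throughout $\Re z<\alpha_2$. For $\Re z>\alpha$,
\begin{equation}\label{eq:g0}
\sum_{p\ge5}\frac{a_p}{p^{\frac12+z}}
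=\frac1{2\pi i}\int_{(\alpha)}\frac{\Phi(w)}{z-w}\,dw+\frac1{2\pi i}\int_{(\alpha)}\Phi(w)Z(z-w)\,dw
=\Phi_+(z)+g_0(z),
\end{equation}
say. By \eqref{eq:Z}, $g_0$ continues to $\Re z\ge-\alpha_2$ and is $O(\|\Phi\|\log^{1-c}(3+|t|))$ there.

For $|a|\le\frac12$ and $|x|\le3^{-1/4}$, the function $\log F(a;x)+ax$ is $O(|ax|^2+|x|^{d-1})$. Its gradient in $a$ is $O(|a||x|^2+|x|^{d-1})$. Since $\alpha_2<\frac14$ and $d\ge5$, it follows that
$g_1=\log L-\sum_{p\ge5}a_pp^{-\frac12-z}$
continues to a bounded function on $\Re z\ge-\alpha_2$, and that it is uniformly Lipschitz in $\Phi$.

Put $g=g_0+g_1-\Phi_-$. Then $g$ is holomorphic on $|\Re z|<\alpha_2$, and $\log L=\Phi+g$ on $\alpha_1<\Re z<\alpha_2$. Both $g(z)$ and its Lipschitz constant with respect to $\Phi$ are $O(\log^{1-c}(3+|t|))$, and $g$ does not depend on $N$. Therefore
\begin{equation}\label{eq:small}
\Delta e^{g^*-g}\ll_\epsilon N^{-\alpha_0}(1+|t|)^{-d\Re z+\epsilon}\qquad(\alpha_0\le\Re z<\alpha_2),
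\end{equation}
with the same bound for its Lipschitz constant. For large $N$ the left side has modulus at most $\frac12$, and
\[
\Phi\longmapsto\log\bigl(1+\Delta e^{g^*-g}\bigr)
\]
is a contraction of our ball, because $\beta<d\alpha_1$. Let $\Phi$ be the fixed point and put $E=e^g$. Then $L=Ee^\Phi=E+\Delta E^*$, so $L$ is strict by Lemma~\ref{lem:glue}. Different values of $a_3$ give different functions. The fixed point equation also continues $\Phi$ to $\alpha_0\le\Re z<\alpha_2$, with $\Phi\ll|\Delta e^{g^*-g}|$.

\emph{Step 2: removing the $\epsilon$ on average.}
We show that
\begin{equation}\label{eq:Phi2}
\int_{T\le|t|\le2T}|\Phi(x+it)|^2dt\ll T^{1-2dx}\qquad(x=\alpha_0,\ \alpha;\ \ T\ge1).
\end{equation}
Since $g=g_0+O(1)$, it is enough by Cauchy's inequality to show that $e^{4|g_0|}$ has bounded mean over $T\le|t|\le2T$, on each vertical line in $|\Re z|\le\alpha$. We may assume that $T$ is large.

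Let $\delta=\alpha_2-\alpha$ and $Y=(\log T)^{1/\delta}$, and consider
\[
\frac1{2\pi i}\int_{(1)}g_0(z+w)\Gamma(w)Y^wdw .
\]
Moving the contour to $\Re w=-\delta$ shows that this equals $g_0(z)+O(1)$. On the other hand we may insert \eqref{eq:g0}. The Cauchy integral there gives $\Phi_+(z+w)\ll1/(1+|\Im(z+w)|)$, so $\Phi_+$ contributes $O(Y/T)$. Discarding a bounded tail, we find
\[
g_0(z)=S(t)+O(1),\qquad S(t)=\sum_{5\le p\le Y^2}a_pe^{-p/Y}p^{-\frac12-z}.
\]
In particular $|S|\le k_0$ on our range, for some $k_0\ll\log^{1-c}T$.

For integers $1\le k\le k_0$ the polynomial $S^k$ has length at most $T$. Also $\sum|a_p|^2p^{-1+2\alpha}<\infty$. So \eqref{eq:mv1} gives $\int_{|t|\le2T}|S|^{2k}dt\ll Tk!\,C^k$, and the set where $|S|\ge k$ has measure $O(T(C/k)^k)$. Since $\sum_ke^{4k}(C/k)^k$ converges, \eqref{eq:Phi2} follows.

\emph{Step 3: the size of the coefficients.}
Let $X$ be large, let $T_0=X^{1/d}$, and write
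$\|\psi\|_X^2=\frac{\log X}X\sum_{X<p\le2X}|\psi(p)|^2$.
If $\mathcal I$ is an interval of length $T\ge T_0$, the dual form of \eqref{eq:mv2} gives
\begin{equation}\label{eq:dual}
\Bigl\|\int_{\mathcal I}f(t)p^{it}dt\Bigr\|_X^2\ll\frac{\log X}X\Bigl(T+\frac X{\log(2+X/T)}\Bigr)\int_{\mathcal I}|f|^2\ll\frac T{T_0}\int_{\mathcal I}|f|^2 .
\end{equation}
For the last inequality, treat $T\le\sqrt X$ and $T>\sqrt X$ separately.

In the integral defining $\phi(p)$, move the part $|\Im w|\le T_0$ of the contour to $\Re w=\alpha_0$. By \eqref{eq:small}, the horizontal segments contribute $O(X^\epsilon)$ to $\phi(p)$. By \eqref{eq:Phi2} and \eqref{eq:dual}, the segment on $\Re w=\alpha_0$ has squared norm
\[
\ll X^{2\alpha_0}T_0^{1-2d\alpha_0}=T_0 .
\]
The part $2^jT_0\le|\Im w|\le2^{j+1}T_0$ of the line $\Re w=\alpha$ has squared norm
\[
\ll2^jX^{2\alpha}(2^jT_0)^{1-2d\alpha}=2^{j(2-2d\alpha)}T_0 .
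\]
Since $d\alpha>1$, the triangle inequality gives $\|\phi\|_X^2\ll T_0$. Hence $\sum_{X<p\le2X}|a_p|^2\ll X^{1/d}\log X$, and summing over dyadic ranges completes the proof. \qed

\section{Applications}\label{sec:app}

We first return to the role of prime squares. Theorem~\ref{thm:main} needs no condition on $a_{p^2}-b_{p^2}$ when $\theta<\frac1{2d}$. To test that restriction we use the lift $L(s)\mapsto L(2s-\frac12)$ of \cite{KP3}, which doubles the degree and makes every prime coefficient zero. Applied to Dirichlet $L$-functions, it shows that the restriction is optimal for $d=2$. In even degree $d\ge10$ it is optimal up to a factor of at most $3$.

\begin{corollary}\label{cor:squares}
Let $d\ge10$ be even and let $\frac3{2d}<\theta<\frac12$. There are uncountably many admissible functions of degree $d$ and exponent $\theta$, all with the same functional equation, such that $a_p=0$ for every prime $p$.
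\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:short} in degree $d/2$ with $F=1-ax$, and take the lift. Its Satake parameters have modulus at most $p^{\alpha/2+\kappa/4}$. The exponent tends to $\frac3{2d}$ as $\alpha\to1/d$ and $\kappa\to4/d$.
\end{proof}

Up to an exponential, the $\Gamma$-factor of these functions is $\Gamma(s-\frac14)^{d/2}$, which meets the partial Selberg bound of \cite{FPRS}. Since $\frac3{20}<\frac16$, the condition on prime squares in the case $\theta<\frac16$ of their theorem cannot be removed.

Finally, Theorem~\ref{thm:main} applies to arithmetic $L$-functions without any assumption of automorphy.

\begin{corollary}
Let $C_1$ and $C_2$ be smooth, projective, geometrically connected curves over $\Q$ of genus at most $g$, where $g\ge1$. Assume that their Hasse--Weil $L$-functions are entire of finite order and satisfy the expected functional equations. If
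\[
\#C_1(\mathbb F_p)-\#C_2(\mathbb F_p)=o\bigl(p^{1/(4g)}\log p\bigr),
\]
then their Jacobians are isogenous over $\Q$.
\end{corollary}

\begin{proof}
The normalized $L$-functions are admissible of degree at most $2g$, with $\theta=0$. At good primes their coefficients are $(p+1-\#C_j(\mathbb F_p))/\sqrt p$. By Theorem~\ref{thm:main} the two $L$-functions are equal, and Faltings' isogeny theorem \cite{Fa} gives the result.
\end{proof}

By comparison, \eqref{eq:old} asks that the difference of the point counts be bounded on average.

\end{document}
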